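# A nowhere differentiable function with a decidable theory, and the smoothness that forces a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit continuous nowhere differentiable function $f$ such that $(\mathbb R,<,+,\mathbb Z,f)$ has a decidable theory. This answers negatively the question of Hieronymi and Walsberg whether every continuous nowhere locally affine function defines a field on an interval. We also find the exact threshold for such a field. A non-affine function with Lipschitz derivative always defines one, and no weaker modulus of continuity of the derivative suffices. Finally, we show that no decidable example can define a generalized Cantor set.

## 1. Introduction

"Definable" means definable with parameters. A *generalized Cantor set* in base $r\ge3$ consists of the numbers in $[0,1]$ with a base $r$ expansion omitting a given nonempty subset of $\{1,\dots,r-2\}$. Balderrama and Hieronymi [BH] showed that adding one such set to $(\mathbb R,<,+)$ amounts to adding the base $r$ digit predicate on $[0,1]$, which gives a decidable structure. Two such sets in multiplicatively independent bases define every compact set. The problem behind these results is how irregular an object can be before order and addition recover multiplication from it.

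Hieronymi and Walsberg [HW] made this problem precise. A *dense ω-order* is a definable set that is dense in some interval and has a definable ordering of type ω. An expansion of $(\mathbb R,<,+)$ is

- *type A* if it has no dense ω-order;
- *type C* if it defines every compact subset of every $\mathbb R^n$;
- *type B* otherwise, as are the Cantor set expansions above.

It is *field-type* if some open interval, with its usual order, carries definable operations making it an ordered field isomorphic to $\mathbb R$.

**Question 1** [HW, Question 1.4]. In a type B expansion, is every continuous definable function on an interval locally affine on a dense open set?

Equivalently, does every continuous nowhere locally affine function give a field-type expansion? Hieronymi and Walsberg call this "one of the main open questions in the study of expansions of $(\mathbb R,<,+)$". Their introduction raises two more.

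**Question 2.** Does every non-affine $C^1$ function give a field-type expansion?

**Question 3.** Can a type B expansion interpret an infinite field?

To my knowledge, the best previous results are the following.

- A non-affine $C^2$ function gives field-type (essentially Marker, Peterzil and Pillay [MPP]). So does a strictly convex function [HW].
- A type A expansion defining a continuous nowhere locally affine function is field-type [HW, Theorem A].
- Question 2 has a positive answer for expansions that define no copy of second-order arithmetic [HW, Theorem F].
- Question 1 has a positive answer for the expansion by the base $r$ digit predicate (Block Gorman et al. [B+, Theorem 7.3]).

### Results

Let $z:[0,1]\to[0,1]$ equal $3t$, $2-3t$ and $3t-2$ on the three successive thirds of $[0,1]$. Put $Z(m+t)=m+z(t)$ for $m\in\mathbb Z$ and $t\in[0,1]$. Define
$$q_n=((n+2)!)!,\qquad e_0=1,\qquad e_n=e_{n-1}/q_n,\qquad Z_n(x)=e_nZ(x/e_n),$$
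$$f_n=Z_0\circ\cdots\circ Z_{n-1}\quad(f_0=\mathrm{id}),\qquad f=\lim_n f_n .$$

**Theorem A.** *The function $f$ is continuous and nowhere differentiable, and $(\mathbb R,<,+,\mathbb Z,f)$ has a decidable theory. This structure is type B and is not field-type.*

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. Then $\omega(t)/t$ is nonincreasing, so it is either bounded or tends to $\infty$ as $t\to0$. Put $[u]_\omega=\sup_{x\ne y}|u(x)-u(y)|/\omega(|x-y|)$.

**Theorem B.**

1. *Let $\omega$ be a modulus with $\omega(t)/t\to\infty$ as $t\to0$. There is a nowhere locally affine $C^1$ function $g:[0,1]\to\mathbb R$ with $[g']_\omega<\infty$ such that $(\mathbb R,<,+,g)$ is type B, and hence not field-type. This structure nevertheless defines an isomorphic copy of $(\mathbb R,+,\cdot,\mathbb Z)$.*
2. *Let $g:[0,1]\to\mathbb R$ be $C^1$ and non-affine, and suppose that $g'$ maps null sets to null sets. Then $(\mathbb R,<,+,g)$ is field-type. This applies whenever $g'$ is Lipschitz, absolutely continuous, or everywhere differentiable.*

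So Questions 1 and 2 have negative answers, even for a function that is $C^{1,\alpha}$ for every $\alpha<1$. Question 3 has a positive answer. By [HW, Theorem F], a non-affine $C^1$ example that is not field-type cannot also be decidable.

The last theorem shows that Theorem A cannot be obtained by expanding the structures of [BH]. It extends [B+, Theorem 7.3] to all their decidable expansions.

**Theorem C.** *Suppose an expansion of $(\mathbb R,<,+)$ has a decidable theory and defines a generalized Cantor set. Then every continuous definable function $[0,1]\to\mathbb R$ is Lipschitz, and is locally affine on a dense open set.*

## 2. Results used

**(F1)** In a type A expansion, every continuous definable function on an open interval is $C^2$ on a dense open set [HW, Theorem B].

**(F2)** An expansion of the real field with a dense ω-order defines $\mathbb Z$, and hence every Borel set. An expansion of $(\mathbb R,<,+)$ with a dense ω-order is field-type if and only if it is type C. See [H], [HW, Facts 1.2 and 1.3] and [K, 37.6].

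**(F3)** A *one-parameter Presburger sentence* is built from linear inequalities with coefficients in $\mathbb Z[t]$, using Boolean connectives and quantifiers over $\mathbb Z$. The parameter $t$ is not quantified. The set of $t\in\mathbb N$ satisfying such a sentence is eventually periodic [BGW, Theorem 1.15]. It is decidable whether this set is empty ([BGW]; see also [MS, Theorems 1 and 2]). A finite description of the set can therefore be computed by testing all candidates in turn.

**(F4)** The monadic second-order (MSO) theory of $(\mathbb N,<)$ is decidable [Bü].

We also use the standard fact that a structure defining a copy of $(\mathbb N,+,\cdot)$, even with parameters, has an undecidable theory. This applies to every type C expansion.

## 3. Proof of Theorem A

We replace $\mathbb R$ by a lexicographic product in which $e_{n+1}$ is infinitely smaller than $e_n$ for all large $n$. A fixed sentence cannot detect this change. In the product, $f$ acts on each coordinate separately up to a sign, and (F3) and (F4) then decide the sentence.

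### 3.1. The function

An *$n$-cell* is an interval $[ke_n,(k+1)e_n]$ with $k\in\mathbb Z$. The map $Z_n$ sends each $n$-cell onto itself, fixes its endpoints, and is affine with slope $\pm3$ on each third. Each third is a union of $(n+1)$-cells.

Since $f_{n+1}=f_n\circ Z_n$, induction shows that $f_n$ is affine with slope $\pm3^n$ on each $n$-cell. Hence $|f_{n+1}-f_n|\le3^ne_n$, so $f$ exists and is continuous. Moreover $f=f_n$ on $e_n\mathbb Z$, so the difference quotient of $f$ across every $n$-cell is $\pm3^n$. Thus $f$ is nowhere differentiable.

Let $\mathcal R=(\mathbb R,<,+,\mathbb Z,f)$, with $+$ and $f$ represented by their graphs. It remains to prove decidability. Then $\mathcal R$ is not type C, it is not type A by (F1), and it is not field-type by (F2).

### 3.2. Digits

For $N\ge1$, let $G_N$ be the group of formal sums $\sum_{n\ge N}a_ne_n$ with $a_n\in\mathbb R$. Here the $e_n$ are symbols. An element is positive if its first nonzero coefficient is positive. For $n<N$ put $e_n=q_{n+1}\cdots q_Ne_N$ in $G_N$.

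Let $G$ be either $\mathbb R$ or $G_N$. Put $\Lambda_n=\mathbb Ze_n$, except that for $G=G_N$ and $n>N$ we put
$$\Lambda_n=\mathbb Re_N+\dots+\mathbb Re_{n-1}+\mathbb Ze_n .$$
The groups $\Lambda_n$ increase with $n$. Each is a $\mathbb Z$-group, that is, a model of Presburger arithmetic, with unit $e_n$.

For every $x\in G$ there is a largest element $\lfloor x\rfloor_n\le x$ of $\Lambda_n$. In $G_N$, for $n\ge N$, it is $\sum_{m<n}a_me_m+\nu_ne_n$, where
$$\nu_n=\begin{cases}\lfloor a_n\rfloor&\text{if the tail }\sum_{m>n}a_me_m\text{ is nonnegative},\\ \lceil a_n\rceil-1&\text{otherwise.}\end{cases}\tag{1}$$

The *digits* of $x$ are $d_0(x)=\lfloor x\rfloor_0$ and $d_n(x)=\lfloor x\rfloor_n-\lfloor x\rfloor_{n-1}$. We have $x=\sum d_n(x)$ in the order topology. Taking digits is an order isomorphism from $G$ onto the lexicographically ordered set of sequences satisfying
$$d_n\in\Lambda_n,\qquad 0\le d_n<e_{n-1}\ \ (n\ge1),\qquad d_n\ne e_{n-1}-e_n\text{ for infinitely many }n.\tag{2}$$
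Indeed, under the first two conditions $\sum d_n$ converges, and telescoping gives $0\le\sum_{m>n}d_m\le e_n$. The upper bound is strict for every $n$ exactly when the third condition holds.

For $x\in G$ with digits $d_n$, define $s_n\in\{\pm3^n\}$ and $w_n\in\Lambda_n$ by $s_0=1$, $w_0=d_0$, and
$$(s_n,w_n)=s_{n-1}\cdot\begin{cases}(3,\ 3d_n)&\text{if }3d_n<e_{n-1},\\ (-3,\ 2e_{n-1}-3d_n)&\text{if }e_{n-1}\le3d_n<2e_{n-1},\\ (3,\ 3d_n-2e_{n-1})&\text{if }2e_{n-1}\le3d_n.\end{cases}\tag{3}$$
For $n\ge1$ we have $|w_n|\le3^{n-1}e_{n-1}$. So $\sum w_n$ converges and $|\sum_{m>n}w_m|\le2\cdot3^ne_n$.

In $\mathbb R$, the number $s_n$ is the slope of $f_n$ on the $n$-cell starting at $\lfloor x\rfloor_n$, and $w_n=f(\lfloor x\rfloor_n)-f(\lfloor x\rfloor_{n-1})$. Therefore
$$f(x)=\sum_n w_n(x).$$
We take this formula as the definition of $f$ on $G_N$, and put $\mathcal G_N=(G_N,<,+,\Lambda_0,f)$.

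Such sums can be verified with carries. Suppose $v_n\in\Lambda_n$ and $|\sum_{m>n}v_m|\le2\cdot3^ne_n$ for all $n$. Then $y=\sum v_n$ if and only if there are integers $c_n$ with $|c_n|\le3^{n+1}$ and
$$c_0e_0=d_0(y)-v_0,\qquad c_ne_n=c_{n-1}e_{n-1}+d_n(y)-v_n\quad(n\ge1).\tag{4}$$
To see this, note that (4) says $c_ne_n=\lfloor y\rfloor_n-\sum_{m\le n}v_m$. If $y=\sum v_n$, the right side is an element of $\Lambda_n$ of absolute value at most $3^{n+1}e_n$. The converse holds because $3^{n+1}e_n\to0$. The criterion applies to $v_n=w_n(x)$ and to $v_n=d_n(x)+d_n(x')$.

### 3.3. Transfer to the product

We need an Ehrenfeucht–Fraïssé lemma of a standard kind (compare [FR]). For tuples $\bar a,\bar a'$ in $\mathbb Z$-groups $A,A'$, write $\bar a\sim_{B,M}\bar a'$ if

- corresponding entries have the same residue modulo $M$, and
- $\ell(\bar a)+c$ and $\ell(\bar a')+c$ have the same sign ($-$, $0$ or $+$) whenever $\ell$ is an integer linear form with coefficients in $[-B,B]$ and $c$ is an integer in $[-M,M]$.

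**Lemma 3.1.** *Let $M^+=(3B^2)!\,M$. If $\bar a\sim_{2B^2,M^+}\bar a'$, then for every $b\in A$ there is $b'\in A'$ with $\bar ab\sim_{B,M}\bar a'b'$.*

*Proof.* Work in the divisible hulls. A *threshold* is an element $\tau=(\ell(\bar a)+c)/m$, where $1\le m\le B$, $|c|\le M$, and $\ell$ has coefficients in $[-B,B]$. Let $\tau'$ be the same expression in $\bar a'$. We need $b'$ with the same residue modulo $M$ as $b$ and the same position relative to each threshold.

A difference of two thresholds has the form $(\ell(\bar a)+c)/m$ with $m\le B^2$, $|c|\le2BM$, and coefficients bounded by $2B^2$. By hypothesis, there are two possibilities for $\tau_1-\tau_2$ and $\tau_1'-\tau_2'$. Either they are the same rational number, or they have the same sign and absolute value greater than $(M^+-2BM)/B^2\ge M$. In particular the thresholds are ordered alike on both sides.

Suppose $b$ is a threshold, or lies between consecutive thresholds whose difference is rational. Write the largest threshold $\tau\le b$ as $(\ell(\bar a)+c)/m$. Then $b=\tau+j/m$ for an integer $j$. Put $b'=\tau'+j/m$. Since $mM$ divides $M^+$, this element lies in $A'$ and has the required residue and position.

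Otherwise, the corresponding interval on the other side is unbounded or longer than $M$. It then contains elements of every residue modulo $M$. ∎

**Proposition 3.2.** *From $k$ one can compute $N$ such that $\mathcal R$ and $\mathcal G_N$ satisfy the same sentences of quantifier rank at most $k$.*

*Proof.* For each $n$ put
$$B_0(n)=M_0(n)=3^{n+1},\qquad B_{i+1}=2B_i^2,\qquad M_{i+1}=(3B_i^2)!\,M_i.$$
Then $2B_i=(2B_0)^{2^i}$. A product of factorials divides the factorial of the sum, so $M_k(n)$ divides $K(n)!$, where $K(n)=(k+1)(2\cdot3^{n+1})^{2^k}$.

Compute $N\ge1$ such that $(n+2)!>K(n)$ for all $n>N$. For these $n$, the integer $q_n$ is a proper multiple of $M_k(n)$.

In the $k$-round Ehrenfeucht–Fraïssé game, Duplicator maintains the following conditions when $\bar x,\bar x'$ have been played and $i$ rounds remain.

- For $n\le N$, corresponding $n$th digits are the same integer multiple of $e_n$.
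- For $n>N$, we have $(e_{n-1},d_n(\bar x))\sim_{B_i(n),M_i(n)}(e_{n-1},d_n(\bar x'))$ in the two groups $\Lambda_n$.

This holds initially, because in both groups $e_{n-1}$ is divisible by $M_k(n)$ and exceeds $M_k(n)e_n$. Duplicator answers a move by copying the digits for $n\le N$ and applying Lemma 3.1 separately for each $n>N$. The conditions (2) are preserved, so the resulting sequence is the digit sequence of an element.

After the last round, equality, order and membership in $\Lambda_0$ agree, since they are read from the digits. The cases in (3) agree, so the integers $s_n$ agree.

Now fix integers $c_n$ with $|c_n|\le3^{n+1}$, and consider (4) for an instance of $+$ or $f$. For $n\le N$ it is the same integer equation on both sides. For $n>N$ it is a linear equation in $e_{n-1}$ and the $n$th digits, with coefficients and constant term bounded by $3^{n+1}$. So the same carries work on both sides, and the graphs of $+$ and $f$ are preserved. ∎

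### 3.4. The coordinate structures

For $t\in\mathbb N$, let $\mathcal A_t=(\mathbb R,<,+,1,\mathbb Z,x\mapsto tx)$.

**Lemma 3.3.** *For every sentence $\theta$, the set $\{t:\mathcal A_t\models\theta\}$ is eventually periodic, and a description of it can be computed.*

*Proof.* Put $\theta$ in prenex form with quantified variables $x_1,\dots,x_k$. Let $\theta_j(x_1,\dots,x_j)$ result from deleting the first $j$ quantifiers. We construct finite sets $L_j$ of linear forms over $\mathbb Z[t]$ with this property: for each $t$, the truth of $\theta_j(\bar x)$ depends only on how the numbers $\ell(\bar x)$, $\ell\in L_j$, compare with each integer.

For $L_k$ take the linear parts of the atomic formulas. Given $L_j$, write its members as $ax_j+\ell$, with $\ell$ free of $x_j$. Let $L_{j-1}$ consist of all these $\ell$ and all forms $a'\ell-a\ell'$ arising from two members.

Fix $t$ and $\bar x=(x_1,\dots,x_{j-1})$. As $x_j$ varies, the comparisons change only at the thresholds $(c-\ell(\bar x))/a$, where $c\in\mathbb Z$ and $a(t)\ne0$. These form a locally finite set. The order of two of them is determined by comparing $(a'\ell-a\ell')(\bar x)$ with the integer $a'c-ac'$. So $L_{j-1}$ has the required property.

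Put $p_0=1$ and $p_j=2p_{j-1}\prod a^2$, the product being over the nonzero polynomials $a$ occurring as coefficients of $x_j$ in $L_j$. Suppose $p_k(t)\ne0$. If $x_1,\dots,x_{j-1}\in p_{j-1}^{-1}\mathbb Z$, then all thresholds lie in $2p_j^{-1}\mathbb Z$. So $p_j^{-1}\mathbb Z$ contains every threshold and meets every complementary interval. We may therefore restrict each quantified $x_j$ to $p_j^{-1}\mathbb Z$.

Substituting $x_j=X_j/p_j$ and clearing denominators gives a one-parameter Presburger sentence. Membership in $\mathbb Z$ becomes divisibility by $p_k(t)$. Now apply (F3). For each of the finitely many roots of $p_k$ in $\mathbb N$, substitute that value of $t$ first. The same reduction then gives an ordinary Presburger sentence. ∎

### 3.5. Deciding the product

**Proposition 3.4.** *The theory of $\mathcal G_N$ is decidable, uniformly in $N$.*

*Proof.* For a tuple $\bar x=\sum\bar a_ne_n$ and a formula $\theta$, put
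$$S_\theta(\bar x)=\{n\ge N:\mathcal A_{3^n}\models\theta(\bar a_n)\}.$$
Call a relation on $G_N$ *monadic* if it has the form $\Phi(S_{\theta_1}(\bar x),\dots,S_{\theta_l}(\bar x))$, where $\Phi$ is an MSO formula over $(\mathbb N_{\ge N},<)$.

Monadic relations are effectively closed under Boolean operations. They are also effectively closed under projection, by the Feferman–Vaught argument [FV]. We may assume the $\theta_i$ are mutually exclusive and exhaustive. A witness $y$ then exists exactly when some partition $X_1,\dots,X_l$ of $\mathbb N_{\ge N}$ satisfies $\Phi$ and has $X_i\subseteq S_{\exists y\,\theta_i}(\bar x)$ for all $i$.

Equality, order, addition and $\Lambda_0$ are clearly monadic. To treat $f$, let $x=\sum a_ne_n$ and put $\alpha_n=a_n-\nu_n\in[0,1]$, with $\nu_n$ as in (1). For $n>N$ we have $d_n=\alpha_{n-1}e_{n-1}+\nu_ne_n$. Each case of (3) then gives
$$w_n=s_{n-1}z(\alpha_{n-1})e_{n-1}+s_n\nu_ne_n .$$
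Hence for $n>N$, the $n$th coordinate of $f(x)$ is
$$s_n(\nu_n+z(\alpha_n))=s_nZ(a_n).$$
The $N$th coordinate is $Qf_N(\nu_N/Q)+s_Nz(\alpha_N)=Qf_{N+1}(a_N/Q)$, where $Q=q_1\cdots q_N$. This piecewise linear function of $a_N$ is definable in $(\mathbb R,<,+,1,\mathbb Z)$ by a formula computable from $N$.

Since $s_n=\pm3^n$, it remains to define the set $\{n\ge N:s_n>0\}$ in MSO from sets $S_\theta(x)$. The sign of each tail $\sum_{m>n}a_me_m$ is the sign of its first nonzero coefficient, so it is MSO-definable. The sign of $s_N$ depends only on $\nu_N\bmod Q$, which is given by (1). For $n\ge N$, the signs of $s_n$ and $s_{n+1}$ differ exactly when the fractional part of $a_n$

- lies in $(1/3,2/3)$, or
- equals $1/3$ and the tail is nonnegative, or
- equals $2/3$ and the tail is negative.

This recursion is expressible in MSO. So the graph of $f$ is monadic.

Every sentence about $\mathcal G_N$ is thus effectively equivalent to one of the form $\Phi(S_{\theta_1},\dots,S_{\theta_l})$, with each $\theta_i$ a sentence. Powers of $3$ are eventually periodic modulo every integer. By Lemma 3.3, each $S_{\theta_i}$ is therefore eventually periodic, with a computable description, and so has a computable MSO definition. Now apply (F4). ∎

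Propositions 3.2 and 3.4 decide every sentence about $\mathcal R$. This proves Theorem A. ∎

## 4. Proof of Theorem B(1)

Let $V\subseteq\mathbb R$ be a $\mathbb Q$-subspace of measure zero containing $\mathbb Q$. It has infinite codimension, since countably many translates of it cannot cover $\mathbb R$.

Call a continuous $g:\mathbb R\to\mathbb R$ *$V$-affine* if $g(V)\subseteq V$ and every $x\notin V$ has a neighbourhood on which $g$ is affine with rational slope. On that neighbourhood $g(t)=qt+v$ with $q\in\mathbb Q$ and $v\in V$. Such a function is affine on a subinterval of every interval. The class is closed under locally finite rational linear combinations and under substitutions $x\mapsto ax+b$ with $a,b\in\mathbb Q$.

### 4.1. Small periodic perturbations

Let $\Pi=\{(x,x^2):0\le x\le1\}$.

**Lemma 4.1.** *Let $g$ be $V$-affine and let $\theta(x,y,\bar c)$ be a formula. There are an integer $P\ge1$ and $\eta>0$ with the following property. If $p:\mathbb R\to[-\eta,\eta]$ has period $1/P$, then $\theta$ does not define $\Pi$ in $(\mathbb R,<,+,(g+p)|_{[0,1]})$ for any parameters $\bar c$.*

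*Proof.* Suppose not. For each $j\ge1$ choose a counterexample $p_j,\bar c_j$ with $|p_j|\le1/j$ and period $1/(j!)^2$. Take a nonprincipal ultraproduct, with underlying ordered field ${}^*\mathbb R$ and group of infinitesimals $\mathfrak m$. We obtain a function $p$ with values in $\mathfrak m$, a tuple $\bar c$, and $F=({}^*g+p)|_{{}^*[0,1]}$. The formula $\theta(x,y,\bar c)$ defines ${}^*\Pi$ in $({}^*\mathbb R,<,+,F)$.

Let $h\in\mathfrak m$ be the class of the sequence $(1/j!)$. Every rational multiple of $h$ is a period of $p$.

Let $U$ be the $\mathbb Q$-span of $V$, $\mathfrak m$ and $\bar c$. Since $(V+\mathfrak m)\cap\mathbb R=V$ has infinite codimension in $\mathbb R$, there is a real $\rho\in(0,1)\setminus U$. Choose a $\mathbb Q$-linear map $\lambda:{}^*\mathbb R\to\mathbb Q$ vanishing on $U$ with $\lambda(\rho)=1$. Put
$$\sigma(x)=x+\lambda(x)h .$$
This map is additive, with inverse $x\mapsto x-\lambda(x)h$. It fixes every infinitesimal and moves other elements only infinitesimally, so it preserves order. It fixes $1$ and $\bar c$.

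We claim that $\sigma$ commutes with $F$. Let $x\in{}^*[0,1]$ have standard part $x_0$. If $x_0\in V$, then $x$ and $F(x)$ lie in $V+\mathfrak m$, so both are fixed. Otherwise $g(t)=qt+v$ near $x_0$, with $q\in\mathbb Q$ and $v\in V$. Then $\lambda(F(x))=q\lambda(x)$ and $p(\sigma x)=p(x)$. Hence
$$F(\sigma x)=F(x)+q\lambda(x)h=\sigma(F(x)).$$

So $\sigma$ is an automorphism fixing $\bar c$, and it preserves ${}^*\Pi$. This gives $(\rho+h)^2=\rho^2+\lambda(\rho^2)h$. Thus the nonzero infinitesimal $h$ equals the real number $\lambda(\rho^2)-2\rho$, a contradiction. ∎

### 4.2. A smooth bump

Fix $\omega$ as in the theorem. Let $\|y\|$ denote the distance from $y$ to $\mathbb Z$. The next construction is modelled on the Dirichlet sets of harmonic analysis.

**Lemma 4.2.** *There are $V$ as above and a nonzero $V$-affine $C^1$ function $\beta\ge0$ of period $1$, with $\beta(0)=0$ and $[\beta']_\omega<\infty$.*

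*Proof.* If $v$ is $L$-Lipschitz and $|v|\le\delta$, then
$$[v]_\omega\le\sup_{t>0}\frac{\min(Lt,2\delta)}{\omega(t)}=\frac{2\delta}{\omega(2\delta/L)}.\tag{5}$$
For fixed $L$, this tends to $0$ with $\delta$.

*Construction.* We build continuous nondecreasing functions $u_j:\mathbb R\to[0,1]$ that are rational at rational points. Each $u_j$ has finitely many *ramps*: nonoverlapping closed intervals with rational endpoints, on which it is affine with slope $L_j>0$. Off their union $E_j$ it is locally constant. Put $\psi_j(x)=\int_0^xu_j$. Start with the single ramp $[0,1]$, on which $u_1(x)=x$, and put $N_0=1$.

Given $u_j$, take a large integer $N_j$ such that all ramp endpoints lie in $(j/N_j)\mathbb Z$. Cut the ramps into blocks $[c,c+j/N_j]$. Let $u_{j+1}=u_j$ off $E_j$, and treat the blocks from left to right.

On reaching the block starting at $c$, the value $\psi_{j+1}(c)$ is already determined. Choose $i\in\{0,\dots,j-1\}$ minimizing
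$$\|N_j\psi_{j+1}(c)+i\,u_j(c)\|,\tag{6}$$
and put $c'=c+i/N_j$. The block receives the single new ramp $[c',c'+1/(jN_j)]$. Within the block, $u_{j+1}$ equals $u_j(c)$ before this ramp and $u_j(c+j/N_j)$ after it. Thus $N_jc'\in\mathbb Z$, and $\|N_j\psi_{j+1}(c')\|$ equals the minimum in (6).

The new slope $L_{j+1}=j^2L_j$ does not depend on $N_j$, and $|u_{j+1}-u_j|\le jL_j/N_j$. By (5), we can take $N_j$ so large that
$$jL_j/N_j\le2^{-j}/N_{j-1}\qquad\text{and}\qquad[u_{j+1}-u_j]_\omega\le2^{-j}.$$
Then $u_j$ converges uniformly to a function $u$ with $[u]_\omega<\infty$. Put $\psi(x)=\int_0^xu$ and $E=\bigcap E_j$. On $[0,1]$ we have $|\psi-\psi_{j+1}|\le2^{-j}/N_j$. Off the nonempty compact set $E$, the function $u$ is locally constant with rational values.

*The space $V$.* Let $W=\{y\in\mathbb R:\|N_jy\|\to0\}$, a Borel subgroup containing $\mathbb Z$. The integral $\int_{W\cap[0,1]}\cos(2\pi N_jy)\,dy$ tends to the measure of $W\cap[0,1]$ by dominated convergence. It tends to $0$ by the Riemann–Lebesgue lemma. So $W$ is null.

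Let $x\in E$, and let $c_j$ be the left endpoint of a stage $j$ block whose new ramp contains $x$. Then $\|N_jx\|\le1/j$, so $x\in W$. Also
$$\|N_j\psi(x)\|\le2^{-j}+\frac1j+\min_{0\le i<j}\|N_j\psi_{j+1}(c_j)+i\,u_j(c_j)\|,$$
and $u_j(c_j)\to u(x)$.

Suppose $u(x)$ is irrational. Given $\varepsilon>0$, choose $R$ such that the numbers $i\,u(x)$, $0\le i<R$, are $\varepsilon$-dense modulo $1$. For large $j$ the numbers $i\,u_j(c_j)$, $0\le i<R$, are then $2\varepsilon$-dense. So the minimum above tends to $0$, and $\psi(x)\in W$.

Every neighbourhood of a point $x\in E$ contains a ramp, and $u$ takes different values at the ends of a ramp. So $x$ is an endpoint of the possibly degenerate interval $u^{-1}(u(x))$. Consequently $E_0=\{x\in E:u(x)\in\mathbb Q\}$ is countable.

Let $V$ be the $\mathbb Q$-span of $W\cup\psi(E_0)$. It is a countable union of translates of the sets $W/m$, so it is null. It contains $E$ and $\psi(E)$. Each component of $\mathbb R\setminus E$ has an endpoint in $E$, and $\psi$ is affine on it with rational slope. Hence $\psi$ is $V$-affine.

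*The bump.* The function $\psi$ is convex, vanishes on $(-\infty,0]$, and is affine on $[1,\infty)$. So $b(x)=\psi(x)-2\psi(x-1)+\psi(x-2)$ is nonnegative, vanishes outside $(0,3)$, and has $b(1)>0$. Take $\beta(x)=\sum_{m\in\mathbb Z}b(3x-3m)$. ∎

### 4.3. The function $g$

Enumerate all formulas $\theta_n(x,y,\bar c)$ and all rational open intervals $J_n\subseteq[0,1]$, for $n\ge1$. Put $g_0=0$ and $Q_0=1$.

Given a $V$-affine $g_{n-1}$, apply Lemma 4.1 to it and $\theta_n$, obtaining $P_n$ and $\eta_n$. Choose a multiple $Q_n$ of $P_nQ_{n-1}$ so large that $g_{n-1}$ is affine on a closed subinterval $J_n'\subseteq J_n$ of length $2/Q_n$. Then choose a rational $a_n>0$ with
$$a_nQ_n^2\le2^{-n}\qquad\text{and}\qquad a_n\sup\beta\le2^{-n}\min_{m\le n}\eta_m .$$
Put $g_n(x)=g_{n-1}(x)+a_n\beta(Q_nx)$, which is again $V$-affine.

The sequence $g_n$ converges in $C^1$ to a function $g$. Since $\omega(Qt)\le Q\omega(t)$ for $Q\ge1$, we have $[g']_\omega\le\sum a_nQ_n^2[\beta']_\omega<\infty$.

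For each $n$, the tail $g-g_{n-1}$ has period $1/Q_n$, hence also period $1/P_n$, and is bounded by $\eta_n$. So $\theta_n$ does not define $\Pi$ in $(\mathbb R,<,+,g|_{[0,1]})$. This structure is therefore not type C.

The tail vanishes at $0$ and is positive somewhere, so it is nonconstant. A nonconstant periodic function is neither convex nor concave across two periods. Hence $g$ is neither convex nor concave on $J_n'$. A $C^2$ function is convex or concave on some subinterval, so $g$ is not $C^2$ on any subinterval of $[0,1]$. In particular it is nowhere locally affine.

By (F1) the structure is type B, and by (F2) it is not field-type. So Case 2 of the next section applies to it, and gives the copy of $(\mathbb R,+,\cdot,\mathbb Z)$. ∎

## 5. Proof of Theorem B(2)

Let $g:[0,1]\to\mathbb R$ be $C^1$ and non-affine. We first define a field of slopes, following [MPP] and [HW, §3]. The hypothesis on null sets enters only in the last step.

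Replace $g$ by a suitable rational combination of $g$ and the identity. We may then assume that $g'(a_0)<0$ and $g'(b)>1$ for some $0<a_0<b<1$. Let $a$ be the last zero of $g'$ before $b$. On $(a,b]$ the derivative is positive and takes every value in $(0,1]$.

Put $\Delta_x(t)=g(x+t)-g(x)$. Let $\gamma_1,\gamma_2$ vanish at $0$ and be differentiable there. Then $\gamma_1'(0)<\gamma_2'(0)$ if and only if there is $x\in(a,b]$ such that $\gamma_1(t)+\Delta_x(t)<\gamma_2(t)$ for all sufficiently small $t>0$.

Apply this criterion to the identity and to the families $\Delta_x$, $\Delta_x+\Delta_y$ and $\Delta_x\circ\Delta_y$. It shows that the following relations on $[a,b]$ are definable:
$$g'(x)<1,\qquad g'(x)<g'(y),\qquad g'(x)+g'(y)=g'(w),\qquad g'(x)g'(y)=g'(w).$$

For $s\in(0,1)$ put $\iota(s)=\min\{x\in[a,b]:g'(x)=s\}$. The map $\iota$ is strictly increasing, and its image $F$ is definable. Call $X\subseteq(0,1)^n$ *visible* if its coordinatewise image $\iota(X)$ is definable.

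The order and the graphs of $+$ and $\cdot$ within $(0,1)$ are visible. Hence all semialgebraic subsets of $(0,1)^n$ are visible. Indeed, any polynomial inequality can be rearranged and scaled so that each side has positive coefficients with sum less than $1$. All intermediate values then lie in $(0,1)$.

*Case 1: $\iota$ is continuous on some open interval $J$.* Then $\iota(J)$ is an open interval. Transporting a semialgebraic ordered field structure from $J$ shows that the expansion is field-type.

*Case 2: the jump points of $\iota$ are dense in $(0,1)$.* They form a visible set. Order them by decreasing size of the jump, breaking ties by $<$. This order is visible, and it has type ω because the jumps are summable.

Identify $(0,1)$ with $\mathbb R$ by an increasing semialgebraic bijection. The visible sets then form an expansion of the real field with a dense ω-order. By (F2), every Borel subset of $(0,1)^n$ is visible. So $F$ carries a definable copy of $(\mathbb R,+,\cdot,\mathbb Z)$, and every countable subset of every $F^n$ is definable.

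Now assume that $g'$ maps null sets to null sets. The set $F$ is Borel, being the image of an interval under a monotone map. Since $g'(F)=(0,1)$, it has positive measure. By Steinhaus's theorem, $F-F$ contains an interval $(-\delta,\delta)$.

Every countable subset of $(-\delta,\delta)^n$ is the image under subtraction of a countable subset of $F^{2n}$, so it is definable. Taking closures and multiplying by integers gives every compact subset of $\mathbb R^n$. The expansion is type C, hence field-type. ∎

## 6. Proof of Theorem C

Let $r\ge3$ be the base of the Cantor set. By [BH, Theorem A], the base $r$ digit predicate on $[0,1]$ is definable. Identify $n\in\mathbb N$ with $r^{-n}$. Coding sets by digit sequences, we can quantify over all subsets of $\mathbb N$ and use them as parameters.

The next lemma uses a coding in the manner of Elgot and Rabin [ER].

**Lemma 6.1.** *Every definable family $(X_i)_{i\in\mathbb N^2}$ of subsets of $\mathbb N$ has only finitely many members up to finite difference.*

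*Proof.* Suppose not. Order $\mathbb N^2$ definably in type ω, first by maximum and then lexicographically. Let $I$ be the infinite definable set of indices $i$ such that $X_i$ has infinite symmetric difference with every earlier member of the family.

Choose a sequence $(i_k)$ in $I$ in which every triple from $I$ occurs as three consecutive terms. Choose $0=b_0<b_1<\cdots$ such that $X_{i_k}$ differs on $[b_k,b_{k+1})$ from every earlier member of the family. Let $Y$ agree with $X_{i_k}$ on that interval for each $k$.

Then $i_k$ is the first index $i$ such that $X_i$ agrees with $Y$ on $[b_k,b_{k+1})$. So the map $b_k\mapsto(i_k,i_{k+1},i_{k+2})$ is a definable surjection onto $I^3$. Every subset of its domain is definable, and hence so is every subset of $I^3$. This defines a copy of $(\mathbb N,+,\cdot)$, contradicting decidability. ∎

Let $g$ be continuous, definable and nonconstant on a compact interval $J$.

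*Step 1: $g$ is Lipschitz.* For functions recognized by automata this is due to [CSV]. For large $n$ put
$$\delta_n=\min\{|x-y|:|g(x)-g(y)|\ge r^{-n}\},\qquad h(n)=\lfloor-\log_r\delta_n\rfloor .$$
The function $h$ is definable. Cutting a minimizing interval into $r$ equal parts gives $\delta_{n+1}\le\delta_n/r$. So $h(n)-n$ is nondecreasing.

If $h(n)>n$, the integers in $[n,h(n))$ have infinite, pairwise disjoint forward orbits under $h$. The forward orbits form a definable family, so Lemma 6.1 bounds $h(n)-n$. Thus $r^n\delta_n$ is bounded away from $0$, and $g$ is Lipschitz.

*Step 2: the supremum $s$ of the difference quotients of $g$ is rational.* Let $M(t)=\max_x(g(x+t)-g(x))$ for small $t>0$. This function is definable, and $M(t)\le st$. Subdividing an interval of nearly maximal difference quotient into steps of length $t$ shows that $M(t)/t\to s$ as $t\to0$.

Suppose $s$ is irrational. Let $\phi(a)$ be the largest $b\in\mathbb N$ such that the fractional parts of $Ks$, for $1\le K\le r^a$, meet every interval $[ir^{-b},(i+1)r^{-b})\subseteq[0,1)$. Counting gives $\phi(a)\le a$.

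Let $p/q$ be a reduced fraction with $|s-p/q|<1/q^2$ and $r^{a-1}<q\le r^a$. Then these fractional parts meet every subinterval of $[0,1)$ longer than $3/q$, so $\phi(a)\ge a-2$. There are infinitely many such fractions. Hence for some $c\in\{0,1,2\}$ we have $\phi(a)+c=a$ for infinitely many $a$.

Define $\phi_n(a)$ in the same way, with $r^nM(Kr^{-n})$ in place of $Ks$. Since each $Ks$ is irrational, $\phi_n(a)=\phi(a)$ for fixed $a$ and all large $n$.

For sufficiently large $m$ and $n>m$, put $\Theta(m,n)=n+\phi_n(n-m)+c$. This function is definable, because $\Theta(m,n)-c$ is the largest $l\ge n$ with the following property: for every $v\in r^{-l}\mathbb Z\cap[0,r^{-n})$ there is $t\in r^{-n}\mathbb Z\cap(0,r^{-m}]$ such that
$$M(t)\in r^{-n}\mathbb Z+[v,v+r^{-l}).$$
Only bounded parts of these lattices are involved, and the digit predicate defines them uniformly.

Let $X_{m,n}$ be the range of the sequence $x_0=m$, $x_1=n$, $x_{k+2}=\Theta(x_k,x_{k+1})$, if that sequence is defined and strictly increasing. Otherwise let $X_{m,n}$ be empty. This family is definable by quantifying over sets.

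If $a\ge1$, $\phi(a)+c=a$ and $m$ is large, then $X_{m,m+a}=m+a\mathbb N$. This happens for infinitely many $a$, contradicting Lemma 6.1.

*Step 3: $g$ is affine on a subinterval of $J$.* By Step 2, the nondecreasing function $x\mapsto sx-g(x)$ is definable. If it were strictly increasing, its inverse would be Lipschitz by Step 1. All difference quotients of $g$ would then be at most $s-\varepsilon$ for some $\varepsilon>0$, contrary to the choice of $s$. So $sx-g(x)$ is constant on a subinterval.

Apply Step 1 on $[0,1]$, and Step 3 on each compact subinterval where the function is nonconstant. This proves Theorem C. ∎
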